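# Jack Littlewood–Richardson Coefficients, Ewens Permutations, and Positivity on Squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product of two normalized Jack polynomials defines a signed measure of mass one on partitions. Conjectures of Stanley and of Chen–Sahi predict that it is a probability measure, or equivalently, that every symmetric polynomial has non-negative variance under it.

We prove this inequality for all symmetric polynomials of degree at most one in each variable. It holds for all partitions and all positive values of the Jack parameter, and it follows from an exact sum-of-squares formula. For the $\beta$-addition of matrices, the same formula expresses all second moments of the characteristic polynomial through two random permutations that differ by an Ewens permutation. As the parameter tends to infinity, we show that the signed measures converge in moments to a Gaussian law. For generic data this gives positivity on squares of any fixed degree. The conjectures themselves are not proved here.

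**Keywords:** Jack polynomials, Littlewood–Richardson coefficients, binomial coefficients, Dunkl operators, Ewens distribution, $\beta$-addition

## 1. Introduction

The Jack polynomials $P_\lambda(x;\tau)$ form a basis of the symmetric polynomials in $n\geqslant2$ variables, indexed by the set $\mathcal P_n$ of partitions with at most $n$ parts. For $\tau=\frac12,1,2$ they are spherical functions, and representation theory shows that their structure constants are non-negative. Stanley's conjecture [St, Conjecture 8.3] predicts the same for every $\tau>0$. Chen and Sahi [CS, Conjecture 4] extend the prediction to four families of interpolation polynomials, and prove it for adjacent partitions.

We do not settle these conjectures. We restate the Jack case as positivity of a linear functional on squares. We then prove the part of that statement which concerns the coefficients of the characteristic polynomial, with no restriction on the partitions or on $\tau$. We also prove it to any fixed degree in a limit of large $\tau$.

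### 1.1. Positivity on Squares

Let $\tau>0$, $\mathbf 1=(1,\dots,1)$, $\Omega_\lambda=P_\lambda/P_\lambda(\mathbf 1)$ and $\overline\lambda_i=\lambda_i+(n-i)\tau$. For $\mu,\nu\in\mathcal P_n$ and a real symmetric polynomial $f$, write
$$
\Omega_\mu\Omega_\nu=\sum_\lambda \hat c^{\,\lambda}_{\mu\nu}\,\Omega_\lambda,
\qquad
\mathbb E_{\mu\nu}[f]=\sum_\lambda \hat c^{\,\lambda}_{\mu\nu}\,f(\overline\lambda).
$$
The $\hat c^{\,\lambda}_{\mu\nu}$ sum to $1$. They are positive multiples of the top-degree Littlewood–Richardson coefficients of the two Jack families in [CS]. Since symmetric polynomials separate the points $\overline\lambda$, these numbers are all non-negative if and only if $\mathbb E_{\mu\nu}[f^2]\geqslant0$ for every $f$.

Call a polynomial **multiaffine** if it has degree at most one in each variable. The symmetric ones are spanned by the elementary symmetric polynomials $e_0,\dots,e_n$. For $0\leqslant k\leqslant n/2$, put
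$$
\gamma_k=\prod_{i=0}^{k-1}\frac{1+i\tau}{1+(n-i)\tau}>0. \tag{1.1}
$$

**Theorem A (Sum of Squares).** *For all $\tau>0$, all $\mu,\nu\in\mathcal P_n$ and every real symmetric multiaffine $f$,*
$$
\mathbb E_{\mu\nu}[f^2]-\mathbb E_{\mu\nu}[f]^2=\sum_{1\leqslant k\leqslant n/2}\gamma_k\,\big\|\Psi_f^{(k)}\big\|^2\;\geqslant\;0 .
$$
*Here the $\Psi^{(k)}_f$ are explicit vectors in a finite-dimensional Euclidean space, defined in Section 4.1.*

### 1.2. Sums of Matrices and Ewens Permutations

The continuous analog of $\mathbb E_{\mu\nu}$ is **$\beta$-addition**, where $\beta=2\tau$. It attaches to $a,b\in\mathbb R^n$ a functional $\mathbb E_{a,b}$ on symmetric polynomials in $c=(c_1,\dots,c_n)$; see Section 2.3.

For $\beta=1,2,4$, this functional is the expectation over the spectrum $c$ of $\operatorname{diag}(a)+U\operatorname{diag}(b)U^*$, with $U$ Haar distributed in the orthogonal, unitary or symplectic group. For general $\beta$ its positivity is conjectural [GM, BCG].

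The **Ewens distribution** with parameter $\vartheta>0$ gives $\sigma\in S_n$ probability proportional to $\vartheta^{\operatorname{cyc}(\sigma)}$, where $\operatorname{cyc}$ counts cycles.

**Theorem B (Ewens Formula).** *Let $\rho,\sigma\in S_n$ be independent, with $\rho$ uniform and $\sigma$ Ewens with parameter $1+2/\beta$. For all $\beta>0$ and $a,b\in\mathbb R^n$,*
$$
\mathbb E_{a,b}\Big[\prod_i(z-c_i)(w-c_i)\Big]
=\mathbb E\Big[\prod_i\big(z-a_i-b_{\rho(i)}\big)\big(w-a_i-b_{\rho\sigma(i)}\big)\Big].
$$
*The covariance matrix of $e_1(c),\dots,e_n(c)$ under $\mathbb E_{a,b}$ is positive semidefinite.*

### 1.3. Gaussian Limits

Let $\tau\to\infty$ along a sequence, with $n$ fixed. We consider two cases.

- **Jack case.** The partitions satisfy $\mu/\tau\to a$ and $\nu/\tau\to b$. We take $\mathbb E=\mathbb E_{\mu\nu}$ and $X_r=\tau^{-r}\varepsilon_r$, where $\varepsilon_r$ is the monic interpolation polynomial of the column $(1^r)$; see (2.1).
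- **Bessel case.** The vectors $a,b$ are fixed. We take $\mathbb E=\mathbb E_{a,b}$ and $X_r=e_r$.

In both cases $\mathbb E$ is supported on a hyperplane where $X_1$ is constant.

**Theorem C (Gaussian Limit).** *In either case, all joint moments of $\sqrt\tau\,(X_r-\mathbb E X_r)$, $2\leqslant r\leqslant n$, converge to those of a centered Gaussian probability measure. Its covariance $\Sigma(a,b)$ is given by (5.3). It is positive definite for $(a,b)$ outside a proper algebraic subset.*

**Theorem D (Positivity to Fixed Degree).** *Suppose that $\Sigma(a,b)$ is positive definite, and fix $d$. For all sufficiently large $\tau$ in the sequence, $\mathbb E[f^2]>0$ for every real symmetric $f$ of degree at most $d$ that does not vanish identically on the supporting hyperplane.*

For a signed measure, decay of the higher cumulants does not by itself produce a probability law in the limit, because the covariance might be indefinite. Theorems A and B exclude this.

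### 1.4. Ideas in the Proofs

A second moment is computed by applying two commuting operators to $\Omega_\mu\Omega_\nu$ and evaluating at $\mathbf 1$. For multiaffine test functions, the operators are built from products of *distinct* Dunkl operators.

On a product of symmetric functions, such operators obey the ordinary Leibniz rule. This handles the first operator, but it leaves products of non-symmetric functions. Our main observation is that a Leibniz rule survives for these at the point $\mathbf 1$, provided one factor is averaged over the Ewens distribution. On the representations of $S_n$ that occur, this averaging has the positive eigenvalues $\gamma_k$.

### 1.5. Organization of the Paper

Section 2 collects standard facts. Section 3 proves the two product rules. Section 4 deduces Theorems A and B, and Section 5 proves Theorems C and D. Section 6 gives two applications and describes where the method stops.

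### 1.6. Related Results

The first-moment counterpart of Theorem B is known. The expected characteristic polynomial is the finite free convolution studied by Marcus, Spielman and Srivastava [MSS]. Gorin and Marcus [GM] showed that it does not depend on $\beta$ and that it describes the limit $\beta\to\infty$. They also found the Gaussian fluctuations for the related corners process. Our cumulant estimate is close in spirit to the factorization property of Jack polynomials due to Dołęga and Féray [DF]. To our knowledge Theorems A–D are new.

Other positivity theorems valid for all parameters include Rösler's radial product formula [R] and the theorem of McSwiggen and Sahi on the Opdam–Cherednik kernel [MS]. A product formula for the case of classical multiplicity one has been announced by Safonkin [Sa], who also reports an independent formal proof by Mickler. Alexandersson and Féray [AF] formulated Stanley's conjecture for shifted Jack polynomials.

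## 2. Preliminaries

### 2.1. Notation and Binomial Coefficients

For $S\subseteq[n]=\{1,\dots,n\}$, let $x_S=\prod_{i\in S}x_i$. Let $e_m[S]$ be the $m$th elementary symmetric polynomial in the variables indexed by $S$. Let $\mathcal D_r$ be the set of pairs $(S,R)$ of disjoint subsets of $[n]$ with $|S|+|R|=r$. Put
$$\pi_m=\prod_{i=0}^{m-1}(1+i\tau).$$

The binomial formula of Okounkov and Olshanski [OO] is
$$\Omega_\lambda(\mathbf 1+x)=\sum_\kappa\binom\lambda\kappa\Omega_\kappa(x).$$
For a column, the tableau formula for interpolation polynomials (see [CS, Sections 2.3 and 4]) gives
$$
\varepsilon_r(\overline\lambda):=\pi_r\binom{\lambda}{1^r}
=\sum_{i_1<\dots<i_r}\ \prod_{k=1}^r\big(\lambda_{i_k}+(r-k)\tau\big). \tag{2.1}
$$
The polynomial $\varepsilon_r$ is symmetric and multiaffine, with top term $e_r$. Hence $\varepsilon_0,\dots,\varepsilon_n$ is a basis of the symmetric multiaffine polynomials.

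### 2.2. Dunkl and Cherednik Operators

Let $s_{ij}$ exchange $x_i$ and $x_j$. The Dunkl operators
$$
T_i=\partial_i+\tau\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}
$$
commute with each other [D89] and with translation by $\mathbf 1$. They satisfy $\sigma T_i\sigma^{-1}=T_{\sigma(i)}$. We write $T_S=\prod_{i\in S}T_i$. Directly from the definition,
$$
T_i(uv)=(T_iu)v+u(T_iv)-\tau\sum_{j\neq i}\frac{(u-s_{ij}u)(v-s_{ij}v)}{x_i-x_j}. \tag{2.2}
$$

The pairing $\langle u,v\rangle=(u(T)v)(0)$ is an $S_n$-invariant inner product on $\mathbb R[x]$ [D91]. Under it, $x_i$ is adjoint to $T_i$, and different degrees are orthogonal.

The Cherednik operators
$$Y_i=x_iT_i+\tau\sum_{j>i}s_{ij}$$
are therefore self-adjoint. Let $\mathcal H$ be the algebra generated by them and by $S_n$. We use the following facts [O95, KS, BF].

1. The $Y_i$ commute. The transposition $s=s_{i,i+1}$ satisfies $sY_i-Y_{i+1}s=\tau$ and commutes with the other $Y_j$. These relations make symmetric polynomials in the $Y_i$ central.
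2. We have $\mathbb R[x]=\bigoplus_{\lambda\in\mathcal P_n}M_\lambda$, where $M_\lambda$ is a finite-dimensional $\mathcal H$-module. A symmetric polynomial $g(Y)$ acts on it by the scalar $g(\overline\lambda)$, and $M_\lambda^{S_n}=\mathbb R\,\Omega_\lambda$.

By self-adjointness the $M_\lambda$ are mutually orthogonal. We give $M_\lambda$ the inner product $(u,v)=\langle u,v\rangle/\langle\Omega_\lambda,\Omega_\lambda\rangle$. The symmetrization of $u\in M_\lambda$ is $u(\mathbf 1)\Omega_\lambda$, so
$$
u(\mathbf 1)=(u,\Omega_\lambda). \tag{2.3}
$$

The next lemma rests on a standard identity, whose short proof we include.

**Lemma 2.1.** *The operator $D_S=x_ST_S$ is self-adjoint, and it is conjugate under $S_n$ to $Y_{n-|S|+1}\cdots Y_n$. In particular it preserves $M_\lambda$, and*
$$
(T_Su)(\mathbf 1)=(u,D_S\Omega_\lambda),\qquad u\in M_\lambda. \tag{2.4}
$$

**Proof.** Self-adjointness is clear. For $U=\{i+1,\dots,n\}$ and any $g$,
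$$
x_iT_i(x_Ug)=x_ix_UT_ig-\tau\sum_{j\in U}s_{ij}(x_Ug).
$$
Thus $Y_iD_U=D_{U\cup\{i\}}$, and the second claim follows by induction. Finally, by (2.3),
$$(T_Su)(\mathbf 1)=(D_Su)(\mathbf 1)=(D_Su,\Omega_\lambda)=(u,D_S\Omega_\lambda).\qquad\square$$

### 2.3. Bessel Functions

For $a\in\mathbb R^n$ there is a unique symmetric power series $J_a$ with $J_a(0)=1$ and $f(T)J_a=f(a)J_a$ for all symmetric polynomials $f$ [O93]. Following [GM, BCG], we define $\beta$-addition by
$$
\mathbb E_{a,b}[f]=\big(f(T)(J_aJ_b)\big)(0).
$$
Both $J_a$ and evaluation at $0$ are $S_n$-invariant. So for every polynomial $p$, symmetric or not,
$$
(p(T)J_a)(0)=\frac1{n!}\sum_{\rho\in S_n}p(a_{\rho(1)},\dots,a_{\rho(n)}). \tag{2.5}
$$

### 2.4. The Ewens Element

Let $\mathcal M_m$ be the span of the $x_R$ with $|R|=m$. As a representation of $S_n$, it is the direct sum of the Specht modules $(n-k,k)$ for $0\leqslant k\leqslant\min(m,n-m)$. Put $\Delta_k=\prod_{j=1}^k(x_{2j-1}-x_{2j})$. The $k$th summand contains
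$$
\phi_{m,k}=\Delta_k\cdot e_{m-k}[\{2k+1,\dots,n\}].
$$

With $\vartheta=1+1/\tau$, define the central element
$$
\Gamma=\frac{1}{\vartheta(\vartheta+1)\cdots(\vartheta+n-1)}\sum_{\sigma\in S_n}\vartheta^{\operatorname{cyc}(\sigma)}\sigma .
$$
By Jucys' formula [J], the sum acts on a Specht module by $\prod(\vartheta+j-i)$, the product running over the boxes $(i,j)$ of its diagram. For the diagram $(n-k,k)$, this shows that $\Gamma$ acts by the scalar $\gamma_k$ of (1.1).

## 3. Two Product Rules

### 3.1. Symmetric Factors

**Lemma 3.1 (Leibniz Rule).** *For symmetric power series $f,g$ and $I\subseteq[n]$,*
$$
T_I(fg)=\sum_{S\subseteq I}(T_Sf)(T_{I\setminus S}\,g).
$$

**Proof.** We use induction on $|I|$. Let $S,R$ be disjoint, let $i\notin S\cup R$, and put $u=T_Sf$, $v=T_Rg$. The transposition $s_{ij}$ fixes $u$ unless $j\in S$, and it fixes $v$ unless $j\in R$. So every correction term in (2.2) vanishes, and
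$$T_i(uv)=(T_{S\cup\{i\}}f)\,v+u\,(T_{R\cup\{i\}}g).\qquad\square$$

### 3.2. Arbitrary Factors

We first compute the Dunkl pairing on multiaffine polynomials.

**Lemma 3.2.** *Let $|R|=m$.*

1. *We have $T_Re_r=\pi_m\,e_{r-m}[R^c]$.*
2. *If $v=\sum_{|Q|=m}v_Qx_Q$, then $\langle x_R,\Gamma v\rangle=\pi_mv_R$.*

**Proof.** Let $i>2k$ and $p=A+x_iB$, where $A$ and $B$ do not involve $x_1,\dots,x_{2k},x_i$. Then
$$
\frac{(1-s_{i1})\big((x_1-x_2)p\big)}{x_i-x_1}=-(A+x_2B),
\qquad
\frac{(1-s_{i2})\big((x_1-x_2)p\big)}{x_i-x_2}=A+x_1B .
$$
These add up to $(x_1-x_2)B$. The same holds for each of the $k$ pairs in $\Delta_k$. Hence the reflections $s_{ij}$ with $j\leqslant2k$ contribute $k\tau\Delta_kB$ to $T_i(\Delta_kp)$.

Take $p=e_l[U]$ with $i\in U\subseteq\{2k+1,\dots,n\}$, so that $B=e_{l-1}[U\setminus\{i\}]$. The derivative contributes $\Delta_kB$. The reflections with $j\in U$ contribute nothing. Each of the remaining $n-2k-|U|$ reflections contributes $\tau\Delta_kB$. Therefore
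$$
T_i\big(\Delta_k\,e_l[U]\big)=\big(1+(n-k-|U|)\tau\big)\,\Delta_k\,e_{l-1}[U\setminus\{i\}]. \tag{3.1}
$$
Iterating with $k=0$ proves (1).

Next write $\Delta_k=\Delta_{k-1}(x_{2k-1}-x_{2k})$ and apply $T_{2k-1}$. In units of $\tau\Delta_{k-1}$, the earlier pairs contribute $k-1$, the index $2k$ contributes $2$, and the later indices contribute $n-2k$. Thus
$$
T_{2k-1}\Delta_k=\big(1+(n-k+1)\tau\big)\Delta_{k-1}. \tag{3.2}
$$

The map $v\mapsto\sum_Q\langle x_Q,v\rangle x_Q$ on $\mathcal M_m$ commutes with $S_n$, so it is a scalar on each Specht summand. To find the scalar, let $Q$ consist of $1,3,\dots,2k-1$ and $m-k$ indices larger than $2k$. The coefficient of $x_Q$ in $\phi_{m,k}$ is $1$, so the scalar is $T_Q\phi_{m,k}$. Applying (3.1) $m-k$ times and then (3.2) $k$ times, we find
$$
T_Q\phi_{m,k}=\prod_{i=k}^{m-1}(1+i\tau)\prod_{i=0}^{k-1}\big(1+(n-i)\tau\big)=\frac{\pi_m}{\gamma_k}.
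$$
Since $\Gamma$ acts on this summand by $\gamma_k$, part (2) follows. $\square$

**Proposition 3.3 (Twisted Leibniz Rule).** *For arbitrary power series $u,v$ and $0\leqslant r\leqslant n$,*
$$
\big(e_r(T)(uv)\big)(0)=\sum_{(S,R)\in\mathcal D_r}(T_Su)(0)\,(T_R\Gamma v)(0).
$$
*For polynomials, the same identity holds with $\mathbf 1$ in place of $0$.*

**Proof.** The second statement follows from the first by translation. For the first, we may assume that $v$ is homogeneous of degree $m\leqslant r$ and that $u$ is homogeneous of degree $r-m$. We must show
$$
\langle e_r,uv\rangle=\sum_{(S,R)\in\mathcal D_r}\langle x_S,u\rangle\langle x_R,\Gamma v\rangle .
$$

The space $\mathcal M=\bigoplus_m\mathcal M_m$ of multiaffine polynomials is stable under $S_n$ and under every $T_i$. Its orthogonal complement is therefore an $S_n$-stable graded ideal. If $v$ lies in this ideal, both sides vanish.

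We may thus take $v=\sum v_Rx_R\in\mathcal M_m$. By Lemma 3.2(1),
$$
\langle e_r,uv\rangle=\sum_Rv_R\langle T_Re_r,u\rangle
=\sum_{\substack{(S,R)\in\mathcal D_r\\|R|=m}}\langle x_S,u\rangle\,\pi_mv_R .
$$
Lemma 3.2(2) completes the proof. $\square$

## 4. Proofs of Theorems A and B via the Product Rules

### 4.1. Jack Polynomials

Put $C_r=\sum_{|I|=r}D_I$. For any polynomial $F$ we have $(C_rF)(\mathbf 1)=(e_r(T)F)(\mathbf 1)$.

**Lemma 4.1.** *We have $C_r\Omega_\lambda=\varepsilon_r(\overline\lambda)\,\Omega_\lambda$.*

**Proof.** The operator $C_r$ preserves $M_\lambda$ and commutes with $S_n$, so $\Omega_\lambda$ is an eigenvector. Recall that $e_r=P_{1^r}$. By the binomial formula, orthogonality and Lemma 3.2(1), the eigenvalue is
$$
(C_r\Omega_\lambda)(\mathbf 1)=\langle e_r,\Omega_\lambda(\mathbf 1+x)\rangle
=\binom{\lambda}{1^r}\langle e_r,\Omega_{1^r}\rangle=\pi_r\binom\lambda{1^r}.\qquad\square
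$$

In the Euclidean space $M_\mu\otimes M_\nu$, define
$$
\Psi_r=\sum_{(S,R)\in\mathcal D_r}D_S\Omega_\mu\otimes D_R\Omega_\nu .
$$
For $f=\sum_rt_r\varepsilon_r$, put $\Psi_f=\sum_rt_r\Psi_r$.

Since $\sigma D_R\Omega_\nu=D_{\sigma R}\Omega_\nu$, the vectors $D_R\Omega_\nu$ span a quotient of the $S_n$-module $\mathcal M$. So there is an orthogonal decomposition
$$\Psi_f=\sum_{0\leqslant k\leqslant n/2}\Psi_f^{(k)},$$
where $\Psi_f^{(k)}$ is the component of type $(n-k,k)$ for the action of $S_n$ on the second factor.

**Proof of Theorem A.** Lemma 3.1 gives
$$
C_r(\Omega_\mu\Omega_\nu)=\sum_{(S,R)\in\mathcal D_r}(D_S\Omega_\mu)(D_R\Omega_\nu).
$$
Apply $C_s$ and evaluate at $\mathbf 1$. By Lemma 4.1, the left side becomes $\mathbb E_{\mu\nu}[\varepsilon_r\varepsilon_s]$. By Proposition 3.3 and (2.4), the right side becomes
$$
\sum_{(S,R)\in\mathcal D_r}\ \sum_{(S',R')\in\mathcal D_s}
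(D_S\Omega_\mu,D_{S'}\Omega_\mu)\,(\Gamma D_R\Omega_\nu,D_{R'}\Omega_\nu).
$$
In other words,
$$
\mathbb E_{\mu\nu}[\varepsilon_r\varepsilon_s]=\big((1\otimes\Gamma)\Psi_r,\Psi_s\big)
=\sum_k\gamma_k\big(\Psi_r^{(k)},\Psi_s^{(k)}\big). \tag{4.1}
$$

It remains to identify the term $k=0$. The vector $\Psi_r$ is invariant under the diagonal action of $S_n$. Hence $\Psi_r^{(0)}$ is invariant in each factor, and so is a multiple of the unit vector $\Psi_0=\Omega_\mu\otimes\Omega_\nu$. Taking $s=0$ in (4.1) shows that the multiple is $\mathbb E_{\mu\nu}[\varepsilon_r]$. The theorem follows by bilinearity. $\square$

### 4.2. Bessel Functions

**Proof of Theorem B.** Lemma 3.1 and Proposition 3.3 give
$$
\mathbb E_{a,b}[e_re_s]=\sum_{(S,R)\in\mathcal D_r}\ \sum_{(S',R')\in\mathcal D_s}
(T_{S'}T_SJ_a)(0)\,(T_{R'}\Gamma T_RJ_b)(0).
$$
Write $a_\rho=(a_{\rho(i)})_i$. We have $\sigma T_RJ_b=T_{\sigma R}J_b$, so (2.5) turns this identity into
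$$
\mathbb E_{a,b}[e_re_s]=\mathbb E\big[e_r(a_{\rho'}+b_{\rho\sigma})\,e_s(a_{\rho'}+b_\rho)\big]. \tag{4.2}
$$
Here $\rho',\rho,\sigma$ are independent, the first two are uniform, and $\sigma$ is Ewens.

Reindex the coordinates by $\rho'^{-1}$. This replaces $\rho$ by $\rho\rho'^{-1}$ and $\sigma$ by $\rho'\sigma\rho'^{-1}$, which does not change their joint law. So we may take $\rho'$ to be the identity. Summing over $r$ and $s$ gives the stated formula.

For the covariance, give $S_n\times S_n$ the uniform probability measure and put
$$\Psi_r(\rho',\rho)=e_r(a_{\rho'}+b_\rho)\in L^2(S_n)\otimes L^2(S_n).$$
Let $S_n$ act on each factor by right translation. The functions $\rho\mapsto\prod_{i\in R}b_{\rho(i)}$ span a quotient of $\mathcal M$, so (4.2) takes the form (4.1). As before, the term $k=0$ is the product of the means, and the other terms are positive semidefinite. $\square$

## 5. Proofs of Theorems C and D via Cumulants

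Put $\alpha=1/\tau$. We treat the two cases together, with the following notation.

| | variable $y$ | weight $w_I$ | $F_1$ | $F_2$ |
|---|---|---|---|---|
| Jack | $x-\mathbf 1$ | $\prod_{i\in I}(1+y_i)$ | $\Omega_\mu(\mathbf 1+y)$ | $\Omega_\nu(\mathbf 1+y)$ |
| Bessel | $x$ | $1$ | $J_a(\tau y)$ | $J_b(\tau y)$ |

Let $L_r=\alpha^r\sum_{|I|=r}w_IT_I$. The $L_r$ commute on symmetric series. Each $F_j$ has constant term $1$ and is a joint eigenfunction of the $L_r$, with eigenvalues that stay bounded as $\tau\to\infty$. For every polynomial $p$,
$$
\mathbb E[p(X_1,\dots,X_n)]=\big(p(L_1,\dots,L_n)(F_1F_2)\big)(0).
$$
We call a $\tau$-dependent power series **bounded** if each of its coefficients is bounded as $\tau\to\infty$.

### 5.1. The Cumulant Estimate

By Lemmas 3.1 and 3.2(1),
$$
T_B(e_{s_1}\cdots e_{s_N})=\sum_{B=B_1\sqcup\dots\sqcup B_N}\ \prod_j\pi_{|B_j|}\,e_{s_j-|B_j|}[B_j^c].
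$$
A term with $m$ nonempty blocks has degree at most $|B|-m$ in $\tau$. So for nonempty $B$, the operator $\widetilde T_B=\alpha^{|B|-1}T_B$ on symmetric series is polynomial in $\alpha$. At $\alpha=0$ it is the derivation
$$
e_s\longmapsto(|B|-1)!\;e_{s-|B|}[B^c]. \tag{5.1}
$$

Lemma 3.1 also says that $f\mapsto\sum_I\eta_IT_If$ is a ring homomorphism on symmetric series, where the $\eta_i$ commute and $\eta_i^2=0$. Applying it to an exponential gives, for symmetric $W$,
$$
N_r(W):=e^{-\tau W}L_re^{\tau W}=\sum_{|I|=r}w_I\sum_{\mathcal B}\ \prod_{B\in\mathcal B}\widetilde T_BW, \tag{5.2}
$$
where $\mathcal B$ runs over the set partitions of $I$. Each coefficient of $N_r(W)$ is thus a polynomial in $\alpha$ and finitely many coefficients of $W$.

**Lemma 5.1.** *The series $\alpha\log F_1$ and $\alpha\log F_2$ are bounded.*

**Proof.** Let $W=\sum_{d\geqslant1}W_d$ be either series, decomposed by degree. Each $N_r(W)$ is a bounded constant. Assume that $W_1,\dots,W_{d-1}$ are bounded.

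In the component of degree $d-r$ of (5.2), the only term involving $W_d$ is $\alpha^{r-1}e_r(T)W_d$. No higher component of $W$ occurs there. Hence
$$
\mathcal L_\alpha W_d:=\big(\alpha^{r-1}e_r(T)W_d\big)_{1\leqslant r\leqslant n}
$$
is bounded.

The map $\mathcal L_\alpha$ is polynomial in $\alpha$. By (5.1), the components of $\mathcal L_0$ are
$$
(r-1)!\sum_{s\geqslant r}\binom{n-s+r}{r}\,e_{s-r}\,\frac{\partial}{\partial e_s}.
$$
This system is triangular with nonzero constants on the diagonal, so its common kernel consists of the constants. Thus $\mathcal L_0$ is injective on the finite-dimensional space of symmetric forms of degree $d$. For small $\alpha$, the map $\mathcal L_\alpha$ then has a uniformly bounded left inverse, and $W_d$ is bounded. $\square$

**Proposition 5.2.** *Every joint cumulant of order $m$ of $X_1,\dots,X_n$ is $O(\tau^{1-m})$.*

**Proof.** Define a formal series $W(t,y)$ by
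$$
e^{\tau W}=\exp\Big(\tau\sum_rt_rL_r\Big)(F_1F_2).
$$
At $t=0$ it is bounded by Lemma 5.1. It satisfies $\partial W/\partial t_r=N_r(W)$. By (5.2) and induction on the degree in $t$, all its coefficients are bounded.

Setting $y=0$ gives
$$\log\mathbb E\exp\Big(\tau\sum_rt_rX_r\Big)=\tau W(t,0).$$
So $\tau^m$ times a cumulant of order $m$ is $O(\tau)$. $\square$

### 5.2. The Limiting Covariance

**Proof of Theorem C.** By Proposition 5.2, the cumulants of order $m\geqslant3$ of $\sqrt\tau(X_r-\mathbb EX_r)$ tend to zero. It remains to study the covariance. By (1.1), for $k\geqslant1$,
$$\tau\gamma_k\longrightarrow\frac{(k-1)!\,(n-k)!}{n!}.$$

*Bessel case.* The inner product $V^{(k)}_{rs}(a,b)=(\Psi_r^{(k)},\Psi_s^{(k)})$ is a homogeneous polynomial of degree $r+s$, independent of $\tau$. So the covariance converges to the positive semidefinite matrix
$$
\Sigma_{rs}(a,b)=\sum_{1\leqslant k\leqslant n/2}\frac{(k-1)!\,(n-k)!}{n!}\,V_{rs}^{(k)}(a,b),\qquad 2\leqslant r,s\leqslant n. \tag{5.3}
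$$
A vector $(t_r)$ lies in its kernel exactly when $\sum_rt_re_r(a+b_\rho)$ does not depend on $\rho$.

Take $a$ with distinct entries and $b=(1,0,\dots,0)$. The polynomials $\prod_j(z+a_j+b_{\rho(j)})$ are then
$$
\prod_j(z+a_j)+\prod_{j\neq i}(z+a_j),\qquad 1\leqslant i\leqslant n .
$$
They are affinely independent and share their top two coefficients. The kernel is therefore zero at this point, and $\det\Sigma$ is a nonzero polynomial.

*Jack case.* The operators $\alpha Y_i$ and the permutations satisfy relations that do not involve $\tau$. Filter the algebra defined by these relations by degree in the $\alpha Y_i$. By Lemma 2.1, the element $h=\alpha^{|S|+|S'|}D_SD_{S'}$ has an expression independent of $\tau$, with leading term $\prod_{i\in S}\alpha Y_i\prod_{i\in S'}\alpha Y_i$.

Let $\mathsf e$ be the symmetrizing idempotent. Symmetric polynomials are central, so induction on the degree gives $\mathsf eh\mathsf e=g(\alpha Y)\mathsf e$. Here $g$ is symmetric and independent of $\tau$, and its top component is the symmetrization of the leading term of $h$. It follows that
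$$
\alpha^{|S|+|S'|}(D_S\Omega_\mu,D_{S'}\Omega_\mu)=g(\alpha\overline\mu),\qquad \alpha\overline\mu_i=\mu_i/\tau+n-i.
$$

Consequently $\alpha^{r+s}(\Psi_r^{(k)},\Psi_s^{(k)})=V_{rs}^{(k)}(\mu/\tau,\nu/\tau)$ for a polynomial $V^{(k)}_{rs}$ that is independent of $\tau$ and has degree at most $r+s$. By (2.5), its component of degree $r+s$ is the polynomial of the Bessel case.

The covariance therefore converges to (5.3) with these polynomials, and the limit is positive semidefinite by Theorem A. The top component of its determinant is the Bessel determinant, which is nonzero. $\square$

**Proof of Theorem D.** Put $\xi_r=\sqrt\tau(X_r-\mathbb EX_r)$. On the supporting hyperplane, $f$ is a nonzero polynomial of degree at most $d$ in $\xi_2,\dots,\xi_n$.

Consider the matrix with entries $\mathbb E[pq]$, where $p$ and $q$ run over the monomials of degree at most $d$ in these variables. By Theorem C it converges to the corresponding matrix of a nondegenerate Gaussian measure, which is positive definite. So it is positive definite for large $\tau$. $\square$

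## 6. Applications and Future Extensions

### 6.1. The Variance of the Content

Let $\operatorname{ct}(\lambda)=\sum_{(i,j)\in\lambda}\big(j-1-(i-1)\tau\big)$, and put
$$
v(\lambda)=\sum_i\lambda_i\big(\lambda_i+(n+1-2i)\tau\big)-\frac{|\lambda|^2}{n}.
$$

**Corollary 6.1.** *Under $\mathbb E_{\mu\nu}$, the variance of $\operatorname{ct}(\lambda)$ equals*
$$\frac{v(\mu)\,v(\nu)}{(n-1)(1+n\tau)}.$$

**Proof.** By (2.1), $\varepsilon_2(\overline\lambda)=\binom{|\lambda|}2-\operatorname{ct}(\lambda)$, and $|\lambda|$ is constant on the support. Put $A_i=(x_iT_i-|\mu|/n)\Omega_\mu$, and define $B_i$ in the same way from $\nu$. Then
$$\Psi_2-\Psi_2^{(0)}=\Psi_2^{(1)}=-\sum_iA_i\otimes B_i.$$

On symmetric polynomials,
$$
\sum_i(x_iT_i)^2=\sum_i(x_i\partial_i)^2+\tau\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j).
$$
The eigenvalue of this operator on $\Omega_\mu$ gives $\sum_i\|A_i\|^2=v(\mu)$. By symmetry and $\sum_iA_i=0$, we get $(A_i,A_j)=v(\mu)(\delta_{ij}-1/n)/(n-1)$. Hence $\|\Psi_2^{(1)}\|^2=v(\mu)v(\nu)/(n-1)$, and Theorem A applies. $\square$

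For example, take $n=2$ and $\mu=\nu=(1)$. The partition $(1,1)$ has weight $1/(2+2\tau)$, and the two possible contents are $1$ and $-\tau$. The variance is $(1+2\tau)/4$, in agreement with the corollary.

### 6.2. Monotonicity in $\beta$

**Corollary 6.2.** *For fixed $a,b$ and real symmetric multiaffine $f$, the variance of $f$ under $\mathbb E_{a,b}$ is non-increasing in $\beta$. It is at most $2/(2+n\beta)$ times the variance of $f(a+b_\rho)$ for uniform $\rho$.*

**Proof.** In the Bessel case the vectors $\Psi_f^{(k)}$ do not depend on $\tau$. Their squared norms for $k\geqslant1$ sum to the variance of $f(a+b_\rho)$. Each factor in (1.1) is at most $1$ and decreases in $\tau$, and $\gamma_1=2/(2+n\beta)$. $\square$

### 6.3. Higher Degree

Non-negativity of all the $\hat c^{\,\lambda}_{\mu\nu}$ requires the inequality of Theorem A for polynomials of every degree in each variable. Our argument does not reach these. For an operator such as $T_i^3$, one transposition can move both factors, so the correction term in (2.2) survives and Lemma 3.1 fails.

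Theorem D does not close the gap either. Its threshold depends on $d$, while the degree needed to isolate one partition grows with $\tau$. The first open case for this approach is the space spanned by the products $e_re_s$, where a sum-of-squares formula would have to account for the correction terms.
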